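# Shifted primes that are sums of two squares: a sharper error term, uniformly in the shift

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $b$ be the indicator function of the positive integers that are sums of two squares, and let $\kappa$ be the Landau–Ramanujan constant. Write $L=\log x$ and, for $k\ne0$,
$$\mathfrak S(k)=\prod_{\substack{p\equiv3\,(4)\\ p\nmid k}}\Big(1-\frac1{p(p-1)}\Big)\prod_{\substack{p\equiv3\,(4)\\ p\mid k}}\Big(1+\frac1p\Big).$$

**Known results.** Iwaniec [Iw] proved that $\sum_{p\le x}b(p-1)\asymp xL^{-3/2}$. Jiang, Lau and Lü [JLL] proved the asymptotic $\kappa\mathfrak S(1)xL^{-3/2}$, which is Motohashi's conjecture with Iwaniec's constant. Their relative error is $O((\log L)^{-1/2})$. The best result I know is due to Hughes [Hu, Corollary 8]. For each *fixed* $k\neq0$ and $\eta>0$ he proves
$$\sum_{p\le x}b(p-k)=\kappa\mathfrak S(k)\frac{x}{L^{3/2}}+O_{k,\eta}\Big(\frac{x}{L^{7/4}}\,L^{\eta}\Big).$$

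**New results.** We replace $L^\eta$ by $\exp(C\sqrt{\log L})$, and we allow the shift to be as large as $x$. Below, $C$ is an absolute constant and $x\ge3$.

**Theorem 1.** *Uniformly for integers $0<|k|\le x$,*
$$\sum_{p\le x}b(|p-k|)=\kappa\mathfrak S(k)\frac{x}{L^{3/2}}+O\Big(\frac{x}{L^{7/4}}\,e^{C\sqrt{\log L}}\Big).$$

The case $k=1$ counts the primes $u^2+v^2+1$. The case $k=x=N$ gives, for every large $N$,
$$\#\{p<N:\ N-p=u^2+v^2\}=\kappa\mathfrak S(N)\frac N{(\log N)^{3/2}}\Big(1+O\Big(\frac{e^{C\sqrt{\log\log N}}}{(\log N)^{1/4}}\Big)\Big).$$
Linnik [Lin] counted the solutions of $N=p+u^2+v^2$. I know of no earlier asymptotic formula for the number of primes $p$ that occur.

Theorem 1 follows from a statement about all bounded multiplicative functions. Put
$$z=e^{\sqrt L},\qquad \mathfrak P=\prod_{p\le z}p,\qquad W=\prod_{p\le z}(1-1/p),\qquad \Lambda^\sharp(n)=W^{-1}1_{(n,\mathfrak P)=1}.$$

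**Theorem 2.** *Uniformly for multiplicative $f$ with $|f|\le1$ and for $0<|k|\le x$,*
$$\sum_{n\le x}(\Lambda-\Lambda^\sharp)(n)f(|n-k|)\ll\frac xL\,e^{C\sqrt{\log L}}\exp\Big(\sum_{z<p\le x}\frac{|f(p)|}p\Big).$$

**Corollary 3.** *Uniformly for $0<|k|\le x$, we have $\sum_{p\le x}\mu(|p-k|)\ll xL^{-3/2}e^{C\sqrt{\log L}}$.*

The previous bound was $O_{k,\eta}(xL^{-3/2+\eta})$ for fixed $k$ (Lichtman [Li, Theorem 1.2] and Hughes [Hu, Corollary 10]).

**Scope.** The exponent $7/4$ itself is not improved. For $|k|\le L^{O(1)}$, and in particular for $k=1$, the proofs rely only on standard published results. For larger $k$ they also use OpenAI's zero-free half-plane for Dirichlet $L$-functions [O2], which is a recent preprint. It enters only through (F) below.

**Method and credit.** The determinant method used here is due to OpenAI [O1] and to Lü, Wang and Wu [LWW], after work of Helfgott–Radziwiłł [HR] and Pilatte [Pi]. Section 6 adapts its form in [JLL], including the operator with memory, the separation conditions and the Fejér averaging. The decomposition by occupied prime bands follows [Li] and [Hu]. The comparison with $\Lambda^\sharp$ by the large sieve follows [Hu]. Remark 3 of [LWW] suggests, without proof, that a zero-free half-plane should allow large shifts in their qualitative theorem on $\mu$.

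Three ingredients are new.

1. The number of bands grows with $x$, and the band with $\log p\asymp4^{-\nu}\sqrt L$ carries $2^\nu$ auxiliary primes. An integer is then exceptional only if the indices of its occupied bands have *sum* $O(\log L)$. There are only $e^{O(\sqrt{\log L})}$ such index sets.
2. We use bases of determinant $k$. This makes the local model on the minor arcs independent of the size of $k$.
3. We bound operator norms window by window, with a union bound over the possible shapes of a window. The moment estimate then needs only a count of coprime pairs.

## 2. Notation and quoted results

We may assume that $x$ is large. All estimates, including $o(1)$ terms, are uniform in $k$. Unless $A$ has been fixed, a bound involving $L^{-A}$ holds for every fixed $A$. We write $e(\theta)=e^{2\pi i\theta}$, and $n\sim N$ for $N\le n<2N$. The functions $b,\mu,f$ and Dirichlet convolutions vanish off the positive integers.

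Put $p_0=\exp((\log L)^3)$. Call $n$ *rough* if $(n,k\mathfrak P)=1$. Note that $k$ has $O(L)$ prime factors and that $|k|/\varphi(|k|)\ll\log L$.

Besides the prime number theorem, the upper bound sieve and the additive large sieve, we use the following.

**(A)** (Landau) $\sum_{n\le y}b(n)=\kappa y(\log y)^{-1/2}+O(y(\log y)^{-3/2})$ for $y\ge2$.

**(B)** (Bombieri–Vinogradov; see [FT, Theorem 1.8].) For $f=b$ and $f=\mu$,
$$\sum_{q\le y^{1/3}}\mu^2(q)\max_{(a,q)=1}\Big|\sum_{\substack{n\le y\\ n\equiv a\,(q)}}f(n)-\frac1{\varphi(q)}\sum_{\substack{n\le y\\(n,q)=1}}f(n)\Big|\ll \frac y{(\log y)^{A}}.$$
For $f=\mu$ the subtracted term may be omitted.

**(C)** (Shiu [Sh]) $\sum_{n\le y,\ n\equiv a\,(q)}\tau(n)^2\ll y(\log y)^3/q$ for $(a,q)=1$ and $q\le y^{1/2}$.

**(D)** ([Da, Chapter 28], [Mo, Chapters 6–7].) For 1-bounded sequences $(\gamma_a)_{a\le Y_1}$ and $(\delta_h)_{h\le Y_2}$,
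$$\sum_{q\le Q}\frac q{\varphi(q)}\sum_{\chi\ \mathrm{primitive}}\max_y\Big|\sum_{ah\le y}\gamma_a\delta_h\chi(ah)\Big|\ll\big((Y_1+Q^2)(Y_2+Q^2)Y_1Y_2\big)^{1/2}\log(2Y_1Y_2).$$
Over any interval of length $T\ge1$,
$$\sum_{\chi\,(q)}\int\Big|\sum_{n\le N}a_n\chi(n)n^{it}\Big|^2dt\ll(qT+N)\sum|a_n|^2.$$
The last bound, multiplied by $\log 2N$, also holds for the sum over a *well-spaced* set of pairs $(\chi,t)$ with $t$ in the interval. Well-spaced means that pairs with the same $\chi$ satisfy $|t-t'|\ge1$.

**(E)** (Weil's bound and completion.) Let $(k,u)=1$. Let $\mathcal J_1,\mathcal J_2$ be arithmetic progressions with at most $u$ terms and with differences coprime to $u$. Then $n\xi\equiv-k\pmod u$ has $O(|\mathcal J_1||\mathcal J_2|/u+u^{1/2+\varepsilon})$ solutions in $\mathcal J_1\times\mathcal J_2$.

**(F)** Let $\chi$ have modulus at most $|k|L^{O(1)}$, and let $|t|\le x^2$ and $x^{1/10}\le y\le2x$. For an absolute $c_0>0$,
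$$\sum_{n\le y}\mu(n)\chi(n)n^{it}\ll yL^{-A},\qquad \sum_{n\sim y}\chi(n)n^{it}\ll\frac{y\,1_{\chi\text{ principal}}}{1+|t|}+yx^{-c_0}.$$

For $|k|\le L^{O(1)}$, the first bound in (F) follows from the Vinogradov–Korobov region and Siegel's theorem; see [MSTT, Lemma 3.9(ii)]. The second follows from van der Corput's estimates in each residue class.

For general $k$ we use the theorem of [O2]: *no Dirichlet $L$-function vanishes in $\Re s>7/8$.* Littlewood's standard argument then gives $L(s,\chi)^{\pm1}\ll(q(2+|\Im s|))^\varepsilon$ for $\chi$ modulo $q$ and $\Re s\ge15/16$, away from the pole. Perron's formula gives both bounds in (F).

We also need two elementary facts. Let $j_0=\lfloor L^{1/3}\rfloor$. Put $\lambda_c=\mu(c)$ if $c\mid\mathfrak P$ and $\omega(c)<j_0$, and $\lambda_c=0$ otherwise. Bonferroni's inequalities give
$$\Big|1_{(n,\mathfrak P)=1}-\sum_{c\mid n}\lambda_c\Big|\le\sum_{\substack{c\mid(n,\mathfrak P)\\ \omega(c)=j_0}}1,\qquad\text{and}\qquad\sum_{\substack{c\mid\mathfrak P\\ \omega(c)\ge j_0}}\frac1{\varphi(c)}\ll 2^{-j_0}L\ll L^{-A}.\tag{2.1}$$
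The integers $c$ in the first inequality are at most $z^{j_0}=x^{o(1)}$. The same holds with any divisor of $\mathfrak P$ in place of $\mathfrak P$. Next, by Euler products and Rankin's trick,
$$\mu(n)1_{(n,\mathfrak P)=1}=\sum_{d\mid\mathfrak P^\infty}\mu(n/d),\qquad\sum_{d\mid\mathfrak P^\infty}\frac1d=\frac1W,\qquad\sum_{\substack{d\mid\mathfrak P^\infty\\ d>x^{1/20}}}\frac1d\ll L^{-A}.\tag{2.2}$$

## 3. The key estimate and its consequences

Put $y_\nu=\exp(4^{-\nu}\sqrt L)$. Let $\mathcal I$ be the set of integers $\nu\ge\sqrt{\log L}$ with $y_{\nu+1}\ge p_0$. For $\nu\in\mathcal I$, the *band* $\mathcal P_\nu$ consists of the primes in $(y_{\nu+1},y_\nu]$ that do not divide $k$. Thus larger $\nu$ means smaller primes. We have $2^\nu\le L^{1/4}$, and
$$V_\nu:=\sum_{p\in\mathcal P_\nu}1/p=\log4+o(1)\in[1,2].$$

Call a nonempty set $S\subseteq\mathcal I$ *spaced* if its elements differ pairwise by at least 3. For such $S$ put
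$$K=|S|,\qquad J=\prod_{\nu\in S}2^\nu,\qquad\mathcal A=\Big\{\prod_{\nu\in S}p_\nu:\ p_\nu\in\mathcal P_\nu\Big\}.$$
Since $3K\le\max S$, we have
$$2^K\le L^{1/12},\qquad J\le L^K\le p_0^{o(1)},\qquad p_0\le a\le z^{o(1)}\quad(a\in\mathcal A).\tag{3.1}$$

**Proposition 4.** *For every $A$ there is $B$ with the following property. Let $S$ be spaced, with $J\ge L^B$. Let $\gamma,\delta$ be 1-bounded, with $\gamma$ supported on $\mathcal A$. Fix a sign, and suppose that $G(n)=(\gamma*\delta)(\pm(n-k))$ is 1-bounded. Then*
$$\sum_{n\le x}(\Lambda-\Lambda^\sharp)(n)G(n)\ll_AxL^{-A}.$$

The implied constant does not depend on $S$. The proof occupies Sections 4–7.

### Proof of Theorem 2

Take $B$ from Proposition 4 with $A=2$. Let $\omega_\nu(n)$ count the primes of $\mathcal P_\nu$ dividing $n$, and put $\mathcal O(n)=\{\nu\in\mathcal I:\omega_\nu(n)>0\}$. Split the sum according to the set $\mathcal O=\mathcal O(|n-k|)$. There are at most $L^{1/4}$ such sets.

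*Case 1: $\sum_{\nu\in\mathcal O}\nu\ge5B\log L$.* The elements of $\mathcal O$ in a suitable class modulo 3 form a spaced set $S$ with $J\ge L^B$. Following Ramaré, put
$$\gamma_a=f(a)1_{\mathcal A}(a),\qquad\delta_h=f(h)\,1_{\mathcal O(h)\cup S=\mathcal O}\prod_{\nu\in S}\frac1{1+\omega_\nu(h)}.$$
An integer $n$ has $\prod_{\nu\in S}\omega_\nu(n)$ divisors $a\in\mathcal A$, and $1+\omega_\nu(n/a)\ge\omega_\nu(n)$. Hence $|\gamma*\delta|\le1$. Moreover $(\gamma*\delta)(n)=f(n)1_{\mathcal O(n)=\mathcal O}$ unless the square of a band prime divides $n$. Only $O(x/p_0)$ integers $n\le2x$ have such a square factor. By Proposition 4, used with both signs, Case 1 contributes $O(x/L)$ in total.

*Case 2: $\sum_{\nu\in\mathcal O}\nu<5B\log L$.* Then $|\mathcal O|\le5B\sqrt{\log L}$. The number of such sets is at most
$$e^{5B\sqrt{\log L}}\prod_{\nu\ge1}\big(1+e^{-\nu/\sqrt{\log L}}\big)\le e^{(5B+1)\sqrt{\log L}}.$$

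For multiplicative $g$ with $0\le g\le1$, and $2\le w\le\sqrt x$, we have (compare [Po])
$$\sum_{\substack{n\le x\\ p\mid n\Rightarrow p>w}}g(|n-k|)\ll\frac{x\log L}{L\log w}\exp\Big(\sum_{p\le x}\frac{g(p)}p\Big).\tag{3.2}$$
To prove this, let $\mathcal R$ be any set of primes. By the upper bound sieve, the number of $n$ in the sum such that no $p\in\mathcal R$ exactly divides $n-k$ is
$$\ll x\prod_{p\le w,\ p\nmid k}(1-1/p)\prod_{p\in\mathcal R,\ p\le x}(1-1/p).$$
Now put each $p$ in $\mathcal R$ independently with probability $1-g(p)$, and take expectations. This gives (3.2), because $g(m)\le\prod_{p\parallel m}g(p)$.

Let $g$ be $|f|$ restricted to the integers with no prime factor in a band outside $\mathcal O$. If $p\le z$ and $g(p)\ne0$, then $p\le p_0^4$, or $p>y_{\min\mathcal I}$, or $p\mid k$, or $p$ lies in a band of $\mathcal O$. Hence $\sum_{p\le z}g(p)/p\ll\sqrt{\log L}$. Apply (3.2) with $w=\sqrt x$ for $\Lambda$, and with $w=z$ for $\Lambda^\sharp$. We get
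$$\sum_{n\le x}(\Lambda+\Lambda^\sharp)(n)g(|n-k|)\ll\frac xLe^{O(\sqrt{\log L})}\exp\Big(\sum_{z<p\le x}\frac{|f(p)|}p\Big).$$
Summing over $\mathcal O$ completes the proof. ∎

### Proof of Theorem 1 and Corollary 3

We have $\sum_{p\le x}\log(x/p)\ll x/L$. Hence, for $|f|\le1$,
$$\sum_{p\le x}f(|p-k|)=\frac1L\sum_{n\le x}\Lambda(n)f(|n-k|)+O(x/L^2).$$
The last exponential in Theorem 2 is $\asymp L^{1/4}$ for $f=b$, and $\asymp L^{1/2}$ for $f=\mu$. The values $|n-k|$ fill at most two intervals in $[0,2x]$, of total length $x+O(1)$. So it suffices to prove, for $0\le y\le2x$ and either sign, that
$$\sum_{n\le y}b(n)\Lambda^\sharp(k\pm n)=\frac{\kappa\mathfrak S(k)y}{\sqrt L}+O\Big(\frac{x(\log L)^{O(1)}}L\Big),\qquad\sum_{n\le y}\mu(n)\Lambda^\sharp(k\pm n)\ll xL^{-A}.$$

*The sum with $b$.* For squarefree $d$, let $d^*$ be obtained from $d$ by squaring its prime factors that are $3\bmod4$. Then $b(n)1_{d\mid n}=b(n/d^*)$.

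The primes dividing $(k,\mathfrak P)$ impose the condition $(n,k,\mathfrak P)=1$. This replaces $b(n)$ by $\sum_{d\mid(k,\mathfrak P)}\mu(d)b(n/d^*)$, a sum of $x^{o(1)}$ terms with $\sum 1/d^*\ll L$. For the other primes $p\le z$ we use (2.1). This gives sums over the reduced classes $n\equiv\mp k\pmod c$. Apply (B) when $y/d^*\ge\sqrt x$, and estimate the discrepancy trivially otherwise. Then complete the sum over $c$ by (2.1). Up to $O(xL^{-A})$, we obtain
$$\frac1W\sum_{\substack{n\le y\\(n,k,\mathfrak P)=1}}b(n)\prod_{p\le z,\ p\nmid kn}\Big(1-\frac1{p-1}\Big)=\sum_{n\le y}b(n)\prod_{p\le z}(u_p+v_p1_{p\mid n}),$$
where
$$u_p=-v_p=\frac p{p-1}\quad(p\mid k),\qquad u_p=1-\frac1{(p-1)^2},\quad v_p=\frac p{(p-1)^2}\quad(p\nmid k).$$

For all $d\ge1$ and $y\le2x$,
$$\sum_{n\le y/d}b(n)=\frac{\kappa y}{d\sqrt L}+O\Big(\frac{x\,d^{1/\sqrt L}}{dL}\Big).$$
For $y/d\ge\sqrt x$ this follows from (A) and $\log d\le\sqrt L\,d^{1/\sqrt L}$. Otherwise it is trivial. Expand the product over $p$ and apply this formula with $d^*$. The total error is
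$$\ll \frac xL\prod_{p\le z}\Big(u_p+\frac{e^2|v_p|}p\Big)\ll \frac{x(\log L)^{O(1)}}L.$$
The main term is $\kappa yL^{-1/2}\prod_{p\le z}(u_p+v_p/p^*)$. The factor at $p$ is 1 unless $p\equiv3\pmod4$. In that case it is $1+1/p$ if $p\mid k$, and $1-1/(p(p-1))$ if $p\nmid k$. The product is therefore $\mathfrak S(k)(1+O(L/z))$.

*The sum with $\mu$.* Use (2.1) and write $c=c_1c_2$ with $c_1=(c,k)$. We have
$$\mu(n)1_{c_1\mid n}=\mu(c_1)\sum_{d\mid c_1^\infty}\mu\big(n/(c_1d)\big).$$
If $y/(c_1d)\ge\sqrt x$, then (B) bounds the sum over $c_2$ by $O(xL^{-A}/(c_1d))$. Otherwise the trivial bound $x^{3/4+o(1)}d^{-1/2}$ applies. Summing over $c_1$ and $d$ gives the claim. ∎

## 4. Reduction to a mean square

**Proposition 5.** *Fix $A\ge1$, put $R=L^{A+2}$, and let $S$ be spaced with $J\ge R^2$. Let $M,N\ge x^{1/6}$, and suppose that $X=MN$ lies in $[xL^{-A},x]$. Assume that:*

- *$\alpha$ is $\mu$ restricted to the rough integers of a subinterval of $[M,2M)$;*
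- *$\beta$ is 1-bounded and supported on rough $n\sim N$;*
- *$\gamma$ is 1-bounded and supported on $a\in\mathcal A$ with $a\sim Y$.*

*Then*
$$Q:=\sum_{h\in\mathbb Z}\Big|\sum_{mn-k=ah}\gamma_a\alpha_m\beta_n\Big|^2\ll_AXYL^{-A}.$$

We now deduce Proposition 4. A prime on a sum restricts it to rough integers.

**Type I sums.** We claim that, uniformly for $y\le x$,
$$\sideset{}{'}\sum_{d\le x^{2/5}}\Big|\sideset{}{'}\sum_{n\le y,\ d\mid n}G(n)-\frac1d\sideset{}{'}\sum_{n\le y}G(n)\Big|\ll xL^{-A}.\tag{4.1}$$
The reciprocals of the primes $p>z$ dividing $dk$ sum to $O(L/z)$. By this and (2.1), the difference in (4.1) equals
$$\sum_c\lambda_c\sum_{n\le y,\ c\mid n}G(n)\Big(1_{d\mid n}-\frac{1_{(n-k,d)=1}}{\varphi(d)}\Big)+O(xL^{-A}/d).$$

Write $n=k\pm ah$, and $c=c_1c_2$ with $c_1=(c,k)$. Then $c_1\mid n$ means $c_1\mid h$. Also $c_2d\mid n$ places $ah$ in a reduced class modulo $c_2d$, which we detect by characters. The subtracted term cancels exactly those characters that are principal modulo $d$. The others have conductor $q>z$.

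Write $c_2d=qq_1\le x^{0.41}$; this number determines $c_2$ and $d$. Fix $c_1$, $q_1$ and dyadic ranges $a\sim Y$, $q\sim Q_1$. Absorb the condition $(ah,q_1)=1$ into the coefficients, and put $x'=2x/c_1$. By (D), the contribution is
$$\ll\frac L{\varphi(q_1)}\Big(\frac{x'}{Q_1}+\frac{x'}{\sqrt Y}+\sqrt{x'Y}+Q_1\sqrt{x'}\Big)\ll\frac{Lx}{c_1\varphi(q_1)\sqrt{p_0}}.$$
Summing over the fixed parameters costs a factor $L^{O(1)}$. This proves (4.1).

**Vaughan's identity.** Prime powers that are not rough contribute negligibly. On rough integers we use, with $V=x^{1/5}$,
$$\Lambda=\Lambda_{\le V}+\mu_{\le V}*\log-\mu_{\le V}*\Lambda_{\le V}*1+\mu_{>V}*\Lambda_{>V}*1.$$
The first term is negligible. Put $M_i=\sum'_{d\le V}\mu(d)(\log d)^i/d$. By (4.1) and partial summation, the second and third terms contribute
$$\sideset{}{'}\sum_{n\le x}G(n)\Big(M_0\log n-M_1-M_0\sideset{}{'}\sum_{l\le V}\frac{\Lambda(l)}l\Big)+O(xL^{-A}).$$
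Relaxing "rough" to "coprime to $\mathfrak P$" changes $M_i$ by $O(L^3/z)$. So (2.2) and the prime number theorem give $M_0\ll L^{-A}$ and $M_1=-W^{-1}+O(L^{-A})$. The displayed expression is therefore $\sum_{n\le x}\Lambda^\sharp(n)G(n)+O(xL^{-A})$.

The last term contributes $L\sum'_{m,n>V,\ mn\le x}\mu(m)\beta_nG(mn)$ with $|\beta_n|\le1$. Fix $A$ and put $\Delta=L^{-A-3}$. Split $m$ and $n$ into intervals whose endpoints have ratio $1+\Delta$. The boxes with $MN<\Delta x$, and those meeting the curve $mn=x$, contribute $O(\Delta xL^2)$.

In each of the other $O(L^2/\Delta^2)$ boxes, split $a$ dyadically and apply Cauchy's inequality in $h$. Each piece is $\ll L(xQ/Y)^{1/2}$. Proposition 5, with a sufficiently large exponent, completes the proof of Proposition 4.

## 5. The circle method and the major arcs

We begin the proof of Proposition 5. From now on $A$ is fixed. By (3.1) we may assume $p_0/2\le Y\le z^{o(1)}$.

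Let $\mathfrak M\subset\mathbb R/\mathbb Z$ be the set of points within $2R/Y$ of a fraction with denominator at most $R$, and let $\mathfrak m$ be its complement. Fix an even smooth function $\psi$ with $1_{[-1,1]}\le\psi\le1_{[-2,2]}$, and put
$$\Psi(t,a,c)=\psi(t/Y)\int_{\mathfrak m}e(\theta(t-c+a))\,d\theta.$$
Define $\Psi_{\mathfrak M}$ in the same way with $\mathfrak M$. For $t\in\mathbb Z$ and integers $a,c\sim Y$ we have $\Psi+\Psi_{\mathfrak M}=1_{t=c-a}$. Hence
$$|\Psi(t,a,c)|\le1_{t=c-a}+4R^3Y^{-1}1_{|t|\le2Y}.\tag{5.1}$$

A *term* is a tuple $(a,c,m,n,m',n')$ such that
$$t=(cmn-am'n')/k\in\mathbb Z$$
and the weight $\gamma_a\bar\gamma_c\alpha_m\beta_n\overline{\alpha_{m'}\beta_{n'}}$ is nonzero. Expanding $Q$ gives the terms with $mn-k=ah$ and $m'n'-k=ch$ for some $h$. When $(a,c)=1$, this condition is equivalent to $t=c-a$.

Fix $a$ and $c$. By (C) and Cauchy's inequality, $O(XL^3/Y)$ terms occur in $Q$. There are $O(XL^3)$ terms with $|t|\le2Y$. Indeed $(ac,k)=1$, so each value of $mn$ allows $O(1)$ values of $m'n'$, and conversely.

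Only $O(Y^2/p_0)$ pairs have $(a,c)>1$. Therefore
$$Q=Q_{\mathfrak m}+Q_{\mathfrak M}+O(XYL^3R^3/p_0).\tag{5.2}$$
Here $Q_{\mathfrak m}$ is the weighted sum of $\Psi$ over the terms with $(a,c)=1$, and $Q_{\mathfrak M}$ is the weighted sum of $\Psi_{\mathfrak M}$ over all terms. The same counts show that the absolute values of the summands of $Q_{\mathfrak m}$ total $O(XYL^3R^3)$.

**Lemma 6.** $Q_{\mathfrak M}\ll XYL^{-A}$.

*Proof.* The argument is of Matomäki–Radziwiłł type [MR]. We have $Q_{\mathfrak M}=\int_{\mathfrak M}E(\theta)\,d\theta$, where
$$E(\theta)=\sum_{j\equiv j'\,(k)}w_j\overline{w_{j'}}\,\psi\Big(\frac{j-j'}{kY}\Big)e\Big(\theta\,\frac{j-j'}k\Big),\qquad w_j=\sum_{cmn=j}\bar\gamma_ce(-\theta c)\alpha_m\beta_n.$$
Let $A'$ be large. It suffices to show that $E(\theta)\ll XY^2L^{O(1)-A'}$, where $O(1)$ depends only on $A$.

Write $\theta=b_0/q+\lambda/Y$ with $q\le R$ and $|\lambda|\le2R$. Put $q'=|k|q$ and $T_0=1+X/|k|$. The sequence $w_j$ is supported on integers in $[XY,8XY)$ that are coprime to $q'$.

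Let $\psi_\lambda(s)=\psi(s)e(\lambda s)$. Fix a smooth compactly supported $\eta$ equal to 1 on $[0,\log8]$. Put
$$\Phi(v,y)=\psi_\lambda\Big(\frac Xke^y(e^{v/T_0}-1)\Big)\eta(y)\eta(y+v/T_0).$$
On the support of the sum,
$$\psi_\lambda\Big(\frac{j-j'}{kY}\Big)=\Phi\Big(T_0\log\frac j{j'},\ \log\frac{j'}{XY}\Big).$$
The function $\Phi$ is supported on $v,y\ll1$, and its derivatives of order at most 4 are $O(R^4)$. Its Fourier transform is therefore $\ll R^4(1+s^2)^{-1}(1+s'^2)^{-1}$.

Insert the Fourier integral, and split $j$ and $j'$ into classes modulo $q'$. The factor $e(b_0(j-j')/(kq))$ depends only on these classes, and each class is paired with at most $q$ classes. Use $2|uv|\le|u|^2+|v|^2$ and orthogonality of characters. The frequencies that occur are $T_0s$ and $T_0s-s'$. Since $\varphi(q')T_0\gg X/L$, we get
$$E(\theta)\ll R^5LXY^2\sum_{\chi\,(q')}\int_{\mathbb R}|\mathsf C\,\mathsf M\,\mathsf N(\chi,t)|^2\frac{dt}{1+(t/T_0)^2}.\tag{5.3}$$
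Here
$$\mathsf C=\frac1Y\sum_c\bar\gamma_ce(-\theta c)\chi(c)c^{it},\qquad\mathsf M=\frac1M\sum_m\alpha_m\chi(m)m^{it},\qquad\mathsf N=\frac1N\sum_n\beta_n\chi(n)n^{it}.$$

We have $\mathsf C\ll1$ and $q'T_0\le2xR$. By (C) and (D), $\sum_\chi\int|\mathsf M\mathsf N|^2\ll L^{O(1)}$ on each interval of length $T_0$. So the part of (5.3) where $|t|>T_0L^{A'}$ or $|\mathsf C|\le L^{-A'}$ is acceptable.

The rest of the sum of integrals is $\ll\sum_{\mathcal T}|\mathsf M\mathsf N|^2$, for some well-spaced set $\mathcal T$ on which $|t|\le T_0L^{A'}$ and $|\mathsf C|>L^{-A'}$. Put $l=\lceil2L/\log Y\rceil\ll L/(\log L)^3$. The coefficients of $(Y\mathsf C)^l$ are at most $(l!)^K$ in modulus, and $Y^l\ge x^2$. By (D),
$$|\mathcal T|\ll L^{2A'l+1}4^l(l!)^{2K}=x^{o(1)}.$$
Duality (the Halász–Montgomery inequality) and the second bound in (F) now give
$$\sum_{\mathcal T}|\mathsf N|^2\ll L+|\mathcal T|x^{-c_0}\ll L.$$
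Finally, (2.2) and the first bound in (F) give $\mathsf M\ll L^{-A'}$ on $\mathcal T$. Here the character itself imposes $(m,k)=1$. ∎

By (5.2) and Lemma 6, it remains to prove
$$Q_{\mathfrak m}\ll XYL^2/R.\tag{5.4}$$

## 6. A random matrix

### Arrays

Give each band $\nu\in S$ exactly $2^\nu$ *slots*. There are at most $2L^{1/4}$ slots in all. An *array* $\mathbf L$ fills the slots with distinct primes from the corresponding bands. Let $\Pi(\mathbf L)$ be the product of its entries. Since
$$\sum_{\nu\in S}2^\nu\log y_\nu=\sqrt L\sum_{\nu\in S}2^{-\nu}=o(\sqrt L),$$
both $\Pi(\mathbf L)$ and the number of arrays are at most $z^{o(1)}$.

A *selection* is a choice of one slot in each band. There are $J$ selections. A *cofactor* of $\mathbf L$ is the product of its entries outside a selection.

Two arrays are *adjacent* if they differ exactly in the slots of a selection. We then write $\Pi(\mathbf L)=Dc$ and $\Pi(\mathbf L')=Da$. Here $D$ is the common cofactor, $c=\prod c_\nu$ is the product of the leaving primes, and $a=\prod a_\nu$ is the product of the entering primes. Note that $Dac$ is squarefree.

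Fix a power of two $D_0\le z^{o(1)}$ and put $H=D_0Y$. For adjacent arrays with $D\sim D_0$ and $a,c\sim Y$, and for $t\in\mathbb Z$, define
$$\mathcal K(Dt;\mathbf L,\mathbf L')=\frac{D_0}{JD}\,\gamma_a\bar\gamma_c\,\Psi(t,a,c).$$
In all other cases put $\mathcal K=0$. Then $|\mathcal K|\le1$ and $\mathcal K(-d;\mathbf L',\mathbf L)=\overline{\mathcal K(d;\mathbf L,\mathbf L')}$. By (5.1), $|\mathcal K|\le\mathcal K_1+\mathcal K_2$, where on the same domain
$$\mathcal K_1=J^{-1}1_{t=c-a},\qquad\mathcal K_2=4R^3(JY)^{-1}1_{|t|\le2Y}.$$

### Good phases

For $s\in S$, let $\mathcal F_s$ be the set of products of one prime from each band $\nu\in S$ with $\nu<s$. Let $\mathcal N_s(\mathbf L)$ be the set of integers $Da'$, where $D$ is a cofactor of $\mathbf L$ and $a'$ is a product of one prime from each band $\nu\in S$ with $\nu>s$. Since $S$ is spaced,
$$|\mathcal N_s|\le Jy_{s+1}^{4/63}\le y_{s+1}^{1/10}.$$
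For $\varrho\in\mathbb R/\mathbb Z$, with $D$ running over the cofactors of $\mathbf L$, put
$$\Theta(\varrho,\mathbf L)=\sum_D\sum_{1\le l\le Y^{1/4}}1_{\|lD\varrho\|\le Y^{-3/4}}+\sum_{s\in S}\sum_{F\in\mathcal F_s}\frac1F\sum_{\substack{n,n'\in\mathcal N_s\\ n\ne n'}}1_{\|(n-n')F\varrho\|\le64/y_{s+1}}.$$
Call $\varrho$ *good* for $\mathbf L$ if $\Theta(\varrho,\mathbf L)<1$. We have $\int\Theta\,d\varrho\ll JY^{-1/2}+K2^Kp_0^{-4/5}$. Hence
$$\text{the bad set }\mathcal B(\mathbf L)\text{ is a union of }z^{o(1)}\text{ intervals, of total length }O(p_0^{-1/3}).\tag{6.1}$$

### The matrix

Fix $r\in[0,1]$ and write $\langle\mathbf v\rangle=v_1+rv_2$. For primitive $\mathbf v\in\mathbb Z^2$ with $\langle\mathbf v\rangle>0$, choose $\mathbf w\in\mathbb Z^2$ with $\det(\mathbf v,\mathbf w)=1$. The *phase* of $\mathbf v$ is $\varrho=\langle\mathbf w\rangle/\langle\mathbf v\rangle$. Modulo 1, it does not depend on $\mathbf w$.

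Let $\mathcal X_r$ be the set of pairs $(\mathbf v,\mathbf L)$ such that $\mathbf v$ is primitive,
$$|v_2|\le512H,\qquad 1/8\le\langle\mathbf v\rangle\le8,$$
and the phase of $\mathbf v$ is good for $\mathbf L$. Then $|\mathcal X_r|\le z^{o(1)}$. If $\mathbf v,\mathbf v'$ occur in $\mathcal X_r$ and $\det(\mathbf v,\mathbf v')=Dt$, then
$$\mathbf v'=j\mathbf v+Dt\,\mathbf w,\qquad j\in\mathbb Z,\qquad0<j+Dt\varrho\le64.\tag{6.2}$$
So $\mathbf v$ and $Dt$ allow at most 64 vectors $\mathbf v'$.

Let $[\mathbf v]_p$ be the line spanned by $\mathbf v$ in $\mathbb F_p^2$. Given a line $\ell_p\subset\mathbb F_p^2$ for each band prime, call $(\mathbf v,\mathbf L)$ *active* if $[\mathbf v]_p=\ell_p$ for every $p$ in $\mathbf L$. Let $\mathbf B_r(\boldsymbol\ell)$ be the Hermitian matrix indexed by $\mathcal X_r$ with entry $\mathcal K(\det(\mathbf v,\mathbf v');\mathbf L,\mathbf L')$ when both indices are active, and 0 otherwise.

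**Lemma 7.** *Let $T=2\lceil\sqrt L\rceil$. If the lines $\ell_p$ are independent and uniformly distributed, then*
$$\mathbb E\operatorname{tr}\mathbf B_r(\boldsymbol\ell)^T\le|\mathcal X_r|\,(L/R)^T.$$

*Proof.* **Step 1: an operator with memory.** Consider triples $\mathbf s=(\mathbf v,\mathbf L,\mathcal C)$. Here $(\mathbf v,\mathbf L)\in\mathcal X_r$, and $\mathcal C$ is a set of at most $KT$ pairs $(p,\ell)$, each consisting of a band prime $p$ and a line $\ell$ modulo $p$. We require all the primes in $\mathbf L$ and $\mathcal C$ to be distinct. Give $\mathbf s$ the mass $\varpi(\mathbf s)=\prod(p+1)^{-1}$, the product being over these primes.

Let $I,O\subseteq S$. A transition $\mathbf s\to\mathbf s'$ has *type* $(I,O)$ if:

- $\mathbf L$ and $\mathbf L'$ are adjacent;
- $\mathcal C$ contains the pairs $(a_\nu,[\mathbf v']_{a_\nu})$ for $\nu\in I$;
- $\mathcal C'$ arises from $\mathcal C$ by removing those pairs and adding $(c_\nu,[\mathbf v]_{c_\nu})$ for $\nu\in O$.

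We say that $a_\nu$ is *retrieved* if $\nu\in I$, and *fresh* otherwise.

Let $Z_p=2e(t_p)$, where the $t_p$ are independent with density $1+\cos2\pi t$. Then $\mathbb EZ_p=1$, and $\mathbb EZ_p^j=0$ for $j\ge2$. On $\ell^2(\varpi)$ define
$$\mathsf T_{I,O}\,g(\mathbf s)=\sum_{\mathbf s\to\mathbf s'\text{ of type }(I,O)}\mathcal K(\det(\mathbf v,\mathbf v');\mathbf L,\mathbf L')\prod_{\nu\notin I}\frac{Z_{a_\nu}}{a_\nu+1}\;g(\mathbf s'),\qquad\mathsf T=\sum_{I,O}\mathsf T_{I,O}.$$
For $\sigma=(\mathbf v,\mathbf L)\in\mathcal X_r$ and $\mathbf s=(\sigma,\varnothing)$, we claim that the diagonal entries satisfy
$$\mathbb E_{\boldsymbol\ell}\,\mathbf B_r^T(\sigma,\sigma)=\mathbb E_Z\Big[\mathsf T^T(\mathbf s,\mathbf s)\prod_{p\in\mathbf L}\frac{Z_p}{p+1}\Big].\tag{6.3}$$

To see this, fix a closed path $(\mathbf v_i,\mathbf L_i)_{0\le i\le T}$ whose kernel values are all nonzero. A *run* of $p$ is a maximal interval of times $i$ with $p\in\mathbf L_i$. Within a run the line $[\mathbf v_i]_p$ is constant, because $p\mid D\mid\det(\mathbf v_i,\mathbf v_{i+1})$.

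On the left of (6.3), the path has probability $\prod(p+1)^{-1}$, over the primes occurring, provided that all runs of each prime give the same line. Otherwise it has probability 0.

On the right, $\mathbb E_Z$ keeps exactly those sequences of memories in which every run after the first begins with a retrieval. This forces $p$ to be stored between consecutive runs, and it forces the lines of the runs to agree. The final memory is empty, so $p$ is not stored after its last run. Thus exactly one sequence survives if the lines agree, and none otherwise. It carries one factor $(p+1)^{-1}$ for each prime. This proves (6.3).

It now suffices to show that $\|\mathsf T\|\le L/R$ for every $Z$.

**Step 2: types $(I,O)\neq(\varnothing,\varnothing)$.** Replace $\mathcal K$ by $\mathcal K_i$ and each $Z_p$ by 1. Let $\rho_i(I)$ be the largest row sum of the resulting matrices, over all $O$.

Reversing a transition of type $(I,O)$ gives one of type $(O,I)$, and
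$$\varpi(\mathbf s)\prod_{\nu\notin I}(a_\nu+1)^{-1}=\varpi(\mathbf s')\prod_{\nu\notin O}(c_\nu+1)^{-1}.$$
Schur's test therefore gives
$$\|\mathsf T_{I,O}\|\le2^K\sum_{i=1,2}\sqrt{\rho_i(I)\rho_i(O)}.\tag{6.4}$$
The $J$ selections cancel the factor $J^{-1}$, and each fresh prime contributes at most $V_\nu\le2$. So (6.2) gives
$$\rho_1(\varnothing)\ll2^K,\qquad\rho_2(\varnothing)\ll2^KR^3.$$

Now let $I\ne\varnothing$, and fix the source $\mathbf s$. Write $\Pi=\Pi(\mathbf L)$.

*Bound for $\rho_1(I)$.* Let $s=\min I$. Fix the pair $(p,\ell)$ retrieved in band $s$; there are at most $KT$ choices. Write $a=Fpa'$ with $F\in\mathcal F_s$, and put $n=Da'\in\mathcal N_s$. The primes of $F$ are fresh, so the transition has weight at most $1/(JF)$.

Since $t=c-a$, we have $Dt=\Pi-pnF$. Hence $\mathbf v'\equiv j\mathbf v+\Pi\mathbf w\pmod p$. As $p\nmid\Pi$, the condition $[\mathbf v']_p=\ell$ confines $j$ to one class modulo $p$, independent of $n$ and $F$. Dividing the inequality in (6.2) by $p$, we see that $nF\varrho$ lies in a fixed arc of length $64/p$.

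Let $\mathsf n(F)$ be the number of such $n$. Since $\mathsf n\le1+\mathsf n(\mathsf n-1)$,
$$\sum_F\frac{\mathsf n(F)}F\le2^K+\Theta(\varrho,\mathbf L)\le2^K+1.$$
The integer $n$ determines $D=(n,\Pi)$, and hence both $a'$ and the selection. There are then at most 64 values of $j$. Thus
$$\rho_1(I)\ll2^KKT/J.$$

*Bound for $\rho_2(I)$.* Fix the selection, the fresh primes and the retrieved pairs. There are at most $(KT)^K\le p_0^{o(1)}$ choices of retrieved pairs. Let $(p,\ell)$ be one of them.

In (6.2), the points $(j,t)$ lie in a lattice of index $p$, and in the parallelogram $|j+Dt\varrho|\le64$, $|t|\le2Y$. They lie in an open half-plane. They are pairwise non-proportional, since $\mathbf v'$ is primitive. Order them by angle. Consecutive points form, with the origin, non-overlapping triangles of area at least $p/2$. So there are $O(1+Y/p)=O(Y/p_0)$ points. Hence
$$\rho_2(I)\le p_0^{-1+o(1)}.$$

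Insert these bounds into (6.4) and sum over the types. By (3.1) and $J\ge R^2$, the total is
$$\ll16^KKTJ^{-1/2}+p_0^{-1/3}=o(L/R).$$

**Step 3: type $(\varnothing,\varnothing)$.** This operator is the average of $J$ operators, one for each selection. Fix a selection. Its operator preserves $\mathcal C$, the unselected entries (with product $D\sim D_0$), and the lines $[\mathbf v]_p$ for $p\mid D$. It therefore splits into blocks, each indexed by pairs $(\mathbf v,c)$. We may assume $c\sim Y$.

In an orthonormal basis, the entries of a block are
$$\frac{D_0}D\,\gamma_a\bar\gamma_c\prod_{p\mid a}\frac{Z_p}{\sqrt{p+1}}\prod_{p\mid c}\frac1{\sqrt{p+1}}\cdot\Psi(t,a,c)1_{(a,c)=1}.$$
So the block has norm at most $2^K/Y$ times the norm of the matrix $(\Psi\,1_{(a,c)=1})$. We show that the latter norm is $O(Y/R)$, which will finish the proof.

Each $c$ shares a factor with $O(KY/p_0)$ values of $a$. By (5.1), (6.2) and Schur's test, removing $1_{(a,c)=1}$ costs $O(KYR^3/p_0)$. This is acceptable.

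For a vector $g(\mathbf v,c)$, put $g_\theta(\mathbf v)=\sum_cg(\mathbf v,c)e(c\theta)$. Then $\int_0^1\|g_\theta\|^2d\theta=\|g\|^2$. By the definition of $\Psi$ and Cauchy's inequality, it remains to prove
$$\big\|\big(\psi(t/Y)e(\theta t)\big)_{\mathbf v,\mathbf v'}\big\|\ll Y/R\qquad(\theta\in\mathfrak m),\tag{6.5}$$
where $t=\det(\mathbf v,\mathbf v')/D$.

Take a vector $\mathbf v_0$ of the block, with complement $\mathbf w_0$ and phase $\varrho$. Every vector of the block has the form $j\mathbf v_0+Dl\mathbf w_0$, with $|j+Dl\varrho|\le64$ and $|l|\le2^{13}Y$. The lattice $\{(j+Dl\varrho,\ l/Y):j,l\in\mathbb Z\}$ has covolume $1/Y$. It has no nonzero vector shorter than $Y^{-3/4}$, because $\varrho$ is good.

A reduced, suitably oriented basis of this lattice therefore gives integer coordinates $\mathbf u=(u_1,u_2)$ for the vectors of the block, with
$$t=\det(\mathbf u,\mathbf u'),\qquad|u_i|\le U_i,\qquad1\le U_i\ll Y^{3/4},\qquad U_1U_2\ll Y.$$
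We may enlarge the matrix in (6.5) to this whole box.

Write $\psi(t/Y)=\int\widehat\psi(s)e(st/Y)\,ds$. The range $|s|>R/2$ contributes $O(Y/R)$ trivially. For $|s|\le R/2$ put $\theta'=\theta+s/Y$. Dirichlet's theorem gives a reduced fraction with $q\le Y/R$ and $|\theta'-b_0/q|\le R/(qY)$. Since $\theta\in\mathfrak m$, we have $q>R$.

The matrix $(e(\theta'(u_1u_2'-u_2u_1')))$ is a tensor product of two matrices of the form $(e(\pm\theta'uu'))$. Apply the additive large sieve to blocks of at most $q/2$ consecutive rows. Each factor then has squared norm
$$\ll U_1U_2/q+U_1+U_2+q\ll Y/R.$$
This proves (6.5), and hence the lemma. ∎

## 7. The minor arcs

We prove (5.4). We use only that $\alpha$ and $\beta$ are 1-bounded and supported on rough integers. By symmetry we may therefore assume $M\le N$.

**Step 1: inserting arrays.** For given $D_0$, a *state* is a pair $\sigma=(P,\mathbf L)$ with $H\le\Pi(\mathbf L)<4H$ and $P=(\Pi(\mathbf L)m,\ n)$. Here $m\sim M$ and $n\sim N$ are rough and coprime. Put $\phi(\sigma)=\bar\alpha_m\beta_n$.

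The vector $P$ is primitive, and $(P_1,k)=1$. With $U=HM$, we have $U\le P_1<8U$. Put $\mathcal V=\prod_{\nu\in S}V_\nu^{2^\nu-1}$. There are at most $4H\sum_{\mathbf L}1/\Pi(\mathbf L)\le4\cdot2^K\mathcal VH$ possible arrays. So the number of states is $O(\mathcal S)$, where
$$\mathcal S=2^K\mathcal VHX.$$

Consider a term contributing to $Q_{\mathfrak m}$. It has $t\ne0$, because $a\nmid cmn$. The rough integers $(m,n')$ and $(m',n)$ divide $kt$, and $|t|\le 2Y<z$. So both equal 1.

Choose a selection, and fill the other slots with distinct primes not dividing $ac$. Let $D$ be their product. For the power of two $D_0$ with $D\sim D_0$, we obtain two states with adjacent arrays and
$$P=(Dcm,\ n'),\qquad P'=(Dam',\ n),\qquad\det(P,P')=kDt.$$
Conversely, the two states determine the term, the selection and the filling. For each selection, the sum of $1/D$ over the fillings is $\mathcal V(1+O(L/p_0))$. By the remark after (5.2),
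$$Q_{\mathfrak m}=\frac1{\mathcal V}\sum_{D_0}\frac1{D_0}\sum_{\sigma,\sigma'}\overline{\phi(\sigma)}\,\mathbf A(\sigma,\sigma')\,\phi(\sigma')+O(XYp_0^{-1/2}),$$
where $\mathbf A(\sigma,\sigma')=\mathcal K(\det(P,P')/k;\mathbf L,\mathbf L')$. There are $O(\sqrt L)$ values of $D_0$. So (5.4) will follow from
$$\sum_{\sigma,\sigma'}\overline{\phi(\sigma)}\,\mathbf A(\sigma,\sigma')\,\phi(\sigma')\ll\mathcal SL/R.\tag{7.1}$$

For $P=(u,n)$, define $\xi\in[1,u]$ by $n\xi\equiv-k\pmod u$, and put $P^*=(\xi,\ (k+n\xi)/u)$. Then $\det(P,P^*)=k$ and $(u,\xi)=1$. Since $P$ is primitive, for $P'\in\mathbb Z^2$ and $d\in\mathbb Z$ we have
$$\det(P,P')=kd\quad\Longrightarrow\quad P'=jP+dP^*\ \text{ for some }j\in\mathbb Z.\tag{7.2}$$
Call the state *good* if $\xi/u$ is good for $\mathbf L$, and *bad* otherwise.

**Step 2: removing the bad states.** Fix $\mathbf L$ and $m$, and hence $u$. Then $x^{1/6}\le u\le Nz^{o(1)}$. Let $\mathcal B\subseteq(0,1]$ be a union of $z^{o(1)}$ intervals, and let $(a,u)=1$. By (E), the number of $n\sim N$ coprime to $u$, with $\xi/u\in\mathcal B$ and with $\xi$ in a given class modulo $a$, is
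$$\ll N\big(|\mathcal B|/a+x^{-1/20}\big).\tag{7.3}$$
We now sum $|\mathbf A(\sigma,\sigma')|$ over the bad $\sigma$ with these $\mathbf L,m$, and over all $\sigma'$.

*The part $\mathcal K_2$.* For each selection, (7.2) allows $O(Y)$ vectors $P'$. Each determines $a$, because $P_1'=Dam'$ with $m'$ rough. So each $\sigma$ contributes $O(R^3)$. By (6.1) and (7.3) with $a=1$, the total is $O(NR^3p_0^{-1/3})$.

*The part $\mathcal K_1$.* Fix the selection and $a$, so that $t=c-a$. Write $P'=jP+DtP^*$. Then
$$0<j+Dt\xi/u\le8,\qquad a\mid ju+Dt\xi.$$
There are $z^{o(1)}$ possible values of $j$. For each, the first condition confines $\xi/u$ to an interval, and no point lies in more than 8 of these intervals. The second condition fixes $\xi$ modulo $a$, since $(a,Dtu)=1$. By (7.3), the number of pairs $(n,j)$ is
$$\ll N\big(|\mathcal B(\mathbf L)|/a+x^{-1/21}\big).$$
Summing over $a\sim Y$ and averaging over the selections gives $O(Np_0^{-1/3})$.

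Now sum over $\mathbf L$ and $m$, and use the symmetry of $|\mathbf A|$. The pairs containing a bad state contribute $O(\mathcal SR^3p_0^{-1/3})$ to (7.1). This is acceptable.

**Step 3: windows.** Partition the good states into *cells* according to the two quantities
$$P_2P_1^{-1}\bmod k\qquad\text{and}\qquad\Big\lfloor\frac{P_2}{P_1}\cdot\frac{U^2}{4|k|H}\Big\rfloor.$$
The *window* of a cell is its union with the two cells that have the same residue and a neighbouring integer part. If $\mathbf A(\sigma,\sigma')\neq0$, then $k\mid\det(P,P')$ and $|\det(P,P')|\le4|k|H$. So a good $\sigma'$ lies in the window of the cell of $\sigma$.

In each nonempty cell choose one vector $P^0$, with parameters $(u,\xi)$, and put $r=\xi/u$. By (7.2), each $P$ in the window equals $v_1P^0+v_2P^{0*}$ for a primitive $\mathbf v$. These coordinates have the following properties.

- We have $|v_2|=|\det(P^0,P)/k|\le512H$ and $\langle\mathbf v\rangle=P_1/u\in[1/8,8]$.
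- We have $\det(P,P')=k\det(\mathbf v,\mathbf v')$.
- If $\det(\mathbf v,\mathbf w)=1$, then $w_1P^0+w_2P^{0*}\in P^*+\mathbb ZP$ by (7.2). So the phase of $\mathbf v$ is $P_1^*/P_1$ modulo 1, which is good for the array of the state.
- We have $p\mid P_1$ if and only if $[\mathbf v]_p$ is the line $\ell_p(u,\xi)$ given by $uv_1+\xi v_2\equiv0\pmod p$.

Thus the restriction of $\mathbf A$ to the window is a principal submatrix of $\mathbf B_{\xi/u}(\boldsymbol\ell(u,\xi))$.

Call the pair $(u,\xi)$, and the cell, *exceptional* if $\|\mathbf B_{\xi/u}(\boldsymbol\ell(u,\xi))\|>3L/R$. Each state lies in at most three windows. So the cells that are not exceptional contribute $O(\mathcal SL/R)$ to (7.1).

**Step 4: exceptional cells.** The function $\boldsymbol\ell\mapsto\mathbf B_r(\boldsymbol\ell)$ depends on $r$ only through the set $\mathcal X_r$. This set takes only $z^{o(1)}$ values as $r$ runs over $[0,1]$.

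Indeed, there are $z^{o(1)}$ candidates $(\mathbf v,\mathbf L)$. For each, the condition $1/8\le\langle\mathbf v\rangle\le8$ defines an interval of $r$. On it the phase has derivative $\langle\mathbf v\rangle^{-2}\in(0,64]$. By (6.1), membership of $(\mathbf v,\mathbf L)$ in $\mathcal X_r$ changes only $z^{o(1)}$ times.

Fix one of these sets $\mathcal X_r$. Let $(u,\xi)$ be uniformly distributed over *all* coprime pairs in $[1,8U]^2$. For squarefree $q$, Möbius inversion shows that $(\ell_p(u,\xi))_{p\mid q}$ takes each value with probability
$$\prod_{p\mid q}(p+1)^{-1}+O(q^2L/U).$$

The trace of $\mathbf B_r^T$ is a sum over at most $z^{o(T)}=x^{o(1)}$ closed paths. Each has weight at most 1 and involves primes whose product is $x^{o(1)}$. Also $U\ge x^{1/6}$ and $(L/R)^T\ge x^{-o(1)}$. Lemma 7 therefore gives
$$\mathbb E_{u,\xi}\operatorname{tr}\mathbf B_r(\boldsymbol\ell(u,\xi))^T\le|\mathcal X_r|(L/R)^T+x^{-1/7}\le z^{o(1)}(L/R)^T.$$

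Since $T$ is even, the trace is at least $\|\mathbf B_r\|^T$. Apply Markov's inequality and sum over the possible sets $\mathcal X_r$. The number of exceptional pairs is at most
$$z^{o(1)}U^23^{-T}\le M^2z^{-2+o(1)}.$$

A pair $(u,\xi)$ determines the second coordinate of $P^0$ modulo $u$, and $P^0$ determines its cell. So each pair comes from at most $N/u+1\le2N/M$ cells. There are thus at most $Xz^{-2+o(1)}$ exceptional cells. Each contributes at most $|\mathcal X_r|^2\le z^{o(1)}$ to (7.1). Their total is $O(X/z)$, which is acceptable.

This proves (7.1), and hence (5.4). Propositions 5 and 4 follow, and with them Theorems 1 and 2 and Corollary 3. ∎
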